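# The Adams summand is log étale: a short proof without charts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagave proved that the inclusion of the Adams summand into connective complex $K$-theory is formally log étale for the direct image log structures. We give a short proof that works with these log structures directly. The logarithmic TAQ is a base change of the ordinary cotangent complex of one map of ring spectra. A comparison of two bases shows that, on homotopy groups, this map just adjoins a root of $w^{p-1}=1$.

## 1. Introduction

Let $p$ be an odd prime. The $E_\infty$ maps $\ell\to ku_{(p)}$ and $\ell_p\to ku_p$ induce
$$\Lambda[v_1]\to\Lambda[u],\qquad v_1\mapsto u^{p-1},$$
on homotopy groups, where $\Lambda=\mathbb Z_{(p)}$ or $\mathbb Z_p$. We reprove the main theorem of [Sag14].

**Theorem A** (Sagave [Sag14, Theorems 1.6 and 6.1]). *The inclusion of the Adams summand extends to a map of graded log ring spectra*
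$$(\ell_p,\ i_*\mathrm{GL}_1^{\mathcal J}(L_p))\longrightarrow(ku_p,\ i_*\mathrm{GL}_1^{\mathcal J}(KU_p)),$$
*whose graded log topological André–Quillen homology is contractible. The same holds in the $p$-local case.*

### Previous proofs

The simplest proof I know of is Sagave's, which builds on Rognes' theory [Rog09]. It has four parts; the numbers refer to [Sag14].

1. Auxiliary pre-log structures, or *charts*, $D(v_1)\to D(u)$ are built from group completions of free monoids. They are identified using the Barratt–Priddy–Quillen theorem (4.2, 4.6, 4.13).
2. Their logifications are shown to be the given log structures (4.7).
3. Log TAQ is shown to be invariant under logification (5.8, 5.9, 6.4–6.7).
4. A $p$-local homology argument shows that $ku_p\simeq\ell_p\otimes_{\mathbb S[D(v_1)]}\mathbb S[D(u)]$ (4.15). An étaleness criterion then applies (6.2, 6.3).

There is a second route. Rognes, Sagave and Schlichtkrull [RSS18] prove log THH-étaleness, which implies Theorem A by work of Lundemo [Lun21]. They use the same charts, invariance under logification, and a graded Thom isomorphism.

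The treatment in [Lun23] relies on Sagave's proof. The results on root adjunction in [ABM22] concern log THH for $E_2$ pre-log structures, rather than TAQ.

### What is new

To any map $(R,P)\to(A,M)$ of pre-log ring spectra we attach the quotient monoid $q\colon M\to W=M/P$ and the ring map
$$\varphi\colon\ C=R\otimes_{\mathbb S[P]}\mathbb S[M]\longrightarrow A[W],\qquad m\longmapsto\alpha(m)\,q(m),$$
where $\alpha$ is the structure map of $(A,M)$. The proof has two steps.

* Log TAQ is $A\otimes_{A[W]}L_{A[W]/C}$. This follows by unwinding the definition (Lemma 1).
* For the log structures of Theorem A, $\pi_*A[W]=(\pi_*C)[w]/(w^{p-1}-1)$. So $\varphi$ is étale in the ordinary sense (Theorem 2).

To my knowledge, the second statement and the resulting proof are new. The large spaces of units, which charts are designed to avoid, contribute equally to the source and target of $\varphi$. They never have to be computed.

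None of parts 1–4 is needed, and from [Sag14] we use only definitions. Section 5 also gives a short proof of the other theorem stated in its introduction, on localization.

**Credit.** Lemma 1 is modelled on Olsson's toric stacks [Ols03, §5]. For discrete fine charts, with $W=M^{\rm gp}/P^{\rm gp}$, the map $\operatorname{Spec}\varphi$ is a base change of $\operatorname{Spec}A\to[\operatorname{Spec}C/D(W)]$, where $D(W)$ is the diagonalizable group dual to $W$. The lemma is also related to Lundemo's description of log TAQ by the log diagonal [Lun21]. The shear map in Section 4 is the standard one behind the Thom isomorphism; compare also [Rog09, Lemma 3.11].

## 2. Definitions and standard facts

We work in the underlying ∞-categories. A *ring* is an $E_\infty$ ring spectrum, a *monoid* is an $E_\infty$ space, and all constructions are derived.

### Graded monoids

A *graded space* is a space over the grouplike monoid $B\mathcal J$, where $\pi_0B\mathcal J=\mathbb Z$. We write $N_k$ for the part of $N$ over the component $k$. The product $\boxtimes$ of graded spaces is the cartesian product of the total spaces, with the gradings added.

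A *graded monoid* is a monoid over $B\mathcal J$. These model the commutative $\mathcal J$-space monoids [SS12, Theorem 1.7]. Equivalences and pushouts $N\boxtimes_KN'$ of graded monoids are those of the underlying monoids.

We use the following basic properties of the adjunction $(\mathbb S^{\mathcal J}[-],\Omega^{\mathcal J})$. See [SS12, §4 and Theorem 1.8], or [RSS25, §2 and Appendix A] for the ∞-categorical formulation.

* The functor $\mathbb S[-]=\mathbb S^{\mathcal J}[-]$ from graded spaces to spectra is symmetric monoidal, preserves colimits, and sends a point of degree $k$ to $S^k$. So $x\in N_k$ gives a class $[x]\in\pi_k\mathbb S[N]$, defined up to sign.
* Its right adjoint $\Omega^{\mathcal J}$ sends $B$ to a graded space with fibre $\Omega^{\infty+k}B$ in degree $k$. The adjunction passes to graded monoids and rings.
* For a ring $B$, we have $\pi_0\Omega^{\mathcal J}B=\coprod_k\pi_k(B)/\{\pm1\}$ as multiplicative monoids. The invertible components form $\mathrm{GL}_1^{\mathcal J}(B)$.

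An ungraded monoid $U$ is graded by the trivial map to $B\mathcal J$. Then $\mathbb S[U]=\Sigma^\infty_+U$, and we write $A[U]=A\otimes\mathbb S[U]$. For a graded monoid $M$, the coproduct $M\boxtimes U$ is $M\times U$, graded through $M$.

A module $N$ over a graded monoid $K$ is *free on points* $x_i$ if $\coprod_iK\boxtimes\{x_i\}\to N$ is an equivalence. This depends only on the components of the $x_i$. It is preserved by forgetting the grading and by base change. It implies that $\mathbb S[N]$ is a free $\mathbb S[K]$-module on the classes $[x_i]$.

A *pre-log ring* $(A,M)$ is a ring $A$ with a map of graded monoids $M\to\Omega^{\mathcal J}A$, or equivalently a ring map $\alpha\colon\mathbb S[M]\to A$. For a ring map $i\colon A\to E$, the *direct image* $i_*\mathrm{GL}_1^{\mathcal J}(E)$ is the preimage of $\mathrm{GL}_1^{\mathcal J}(E)$ in $\Omega^{\mathcal J}A$. It is a union of components containing $\mathrm{GL}_1^{\mathcal J}(A)$, and hence is a log structure.

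### Log TAQ

Fix a map $(R,P)\to(A,M)$ of pre-log rings. Let $B$ be an $R$-algebra over $A$, and let $X$ be an $A$-module. Write $\mathrm{Der}_R(B,X)$ for the space of $R$-algebra maps over $A$ from $B$ to the trivial square-zero extension $A\oplus X$. As a functor of $X$, it is corepresented by
$$T(B)=A\otimes_BL_{B/R},\qquad\text{where } L_{B/R}=\mathrm{TAQ}^R(B).$$
A map $B\to B'$ of such algebras gives the transitivity cofibre sequence [Bas99, §§3–4]
$$T(B)\to T(B')\to A\otimes_{B'}L_{B'/B}.\tag{1}$$

Let $1+X$ be the fibre over $1$ of the map of multiplicative monoids $\Omega^\infty(A\oplus X)\to\Omega^\infty A$. Its points are units, so it is the monoid $(1+X)^{\mathcal J}$ of [Sag14, Definition 5.3]. It comes with an $A$-algebra map $\mu\colon A[1+X]\to A\oplus X$ over $A$.

The space of log derivations is the pullback of
$$\mathrm{Der}_R(A,X)\xrightarrow{\ a\ }\mathrm{Map}^{\mathbb S[P]}_A(\mathbb S[M],A\oplus X)\xleftarrow{\ b\ }\mathrm{Map}^P_M\big(M,M\times(1+X)\big).\tag{2}$$
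Here superscripts mean "under", subscripts mean "over", and
$$a(D)=D\circ\alpha,\qquad b(s)=\mu\circ(\alpha\otimes\mathrm{id})\circ\mathbb S[s].$$
By definition [Sag14, Definition 5.20], $\mathrm{TAQ}^{(R,P)}(A,M)$ is the pushout of the diagram of $A$-modules that corepresents (2). The proof of Lemma 1 shows again that the three terms are corepresentable.

## 3. Log TAQ as an ordinary cotangent complex

Let $W$ be the pushout of $*\leftarrow P\to M$ in ungraded monoids, and let $q\colon M\to W$ be the canonical map. Then
$$\theta=(\mathrm{id},q)\colon M\to M\times W$$
is a map of graded monoids under $P$ and over $M$.

Regard $A[W]$ as a ring over $A$ by the map $\varepsilon$ induced by $W\to *$. The composite
$$\mathbb S[M]\xrightarrow{\ \mathbb S[\theta]\ }\mathbb S[M]\otimes\mathbb S[W]\xrightarrow{\ \alpha\otimes\mathrm{id}\ }A[W]$$
is under $\mathbb S[P]$ and over $A$. It therefore extends to a map of $R$-algebras over $A$,
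$$\varphi\colon C=R\otimes_{\mathbb S[P]}\mathbb S[M]\longrightarrow A[W].$$
This construction is natural in the map $(R,P)\to(A,M)$.

**Lemma 1.** $\ \mathrm{TAQ}^{(R,P)}(A,M)\simeq A\otimes_{A[W]}L_{A[W]/C}$.

*Proof.* The middle term of (2) is $\mathrm{Der}_R(C,X)$.

A section of $M\times(1+X)\to M$ under $P$ is a monoid map $M\to1+X$ with a trivialization on $P$. That is, it is a monoid map $\delta\colon W\to1+X$, and the section is $(\mathrm{id}\times\delta)\circ\theta$. By adjunction, the space of such $\delta$ is $\mathrm{Der}_R(R[W],X)$. So (2) is corepresented by a diagram
$$T(A)\xleftarrow{\ a'\ }T(C)\xrightarrow{\ b'\ }T(R[W]).\tag{3}$$

Since $A[W]$ is the coproduct of $A$ and $R[W]$ in $R$-algebras over $A$, we have
$$\mathrm{Der}_R(A[W],X)=\mathrm{Der}_R(A,X)\times\mathrm{Der}_R(R[W],X).$$
The inclusions of the two factors are $D\mapsto D\circ\varepsilon$ and $\delta\mapsto\mu\circ A[\delta]$. By the definition of $\varphi$, restricting these maps along $\varphi$ gives
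$$D\circ\alpha=a(D)\qquad\text{and}\qquad\mu\circ(\alpha\otimes\mathbb S[\delta])\circ\mathbb S[\theta]=b\big((\mathrm{id}\times\delta)\circ\theta\big),$$
naturally in $X$. Hence $T(\varphi)$ is the map
$$(a',b')\colon T(C)\to T(A)\oplus T(R[W])=T(A[W]).$$

The pushout of (3) is the cofibre of $(a',-b')$, which is equivalent to the cofibre of $(a',b')$. Now apply (1). ∎

## 4. The map φ is étale

Call a graded monoid $N$ *principal on* a point $x$ of degree $d>0$ if $N_0$ is grouplike and $N$ is a free $N_0$-module on $1,x,x^2,\dots$. Freeness says that $N$ lives in degrees $0,d,2d,\dots$ and that each multiplication map $x^k\colon N_0\to N_{kd}$ is an equivalence.

**Theorem 2.** *Let $(R,P)\to(A,M)$ be a map of pre-log rings and let $n\geq1$. Suppose that*

* *$P$ is principal on $v$, $M$ is principal on $u$, and $v$ maps to the component of $u^n$;*
* *$A$ is a free $R$-module on $1,\bar u,\dots,\bar u^{n-1}$, where $\bar u=\alpha[u]\in\pi_*A$.*

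*Put $w=q(u)\in\pi_0W$. Then $\varphi$ induces an isomorphism*
$$(\pi_*C)[w]/(w^n-1)\ \cong\ \pi_*A[W].\tag{4}$$
*If $n$ is invertible in $\pi_0R$, then $\mathrm{TAQ}^{(R,P)}(A,M)\simeq0$.*

*Proof.* Apply the construction of Section 3 also to $(R,P_0)\to(A,M_0)$, and denote the results by $W_0$, $\theta_0$, $C_0$ and $\varphi_0$. Naturality gives a commutative square of rings
$$\begin{array}{ccc}C_0&\xrightarrow{\ \varphi_0\ }&A[W_0]\\ \downarrow&&\downarrow\\ C&\xrightarrow{\ \varphi\ }&A[W].\end{array}$$
We find bases for $C$ and $A[W]$ over $C_0$. The indices $i,j$ always run from $0$ to $n-1$.

*Step 1: the vertical maps.* Let $Q=P\boxtimes_{P_0}M_0$. By base change, $Q$ is free over $M_0$ on the $v^k$, $k\geq0$. Under $Q\to M$, the products $v^ku^i$ go to the components of $u^{nk+i}$. These run exactly once through the given $M_0$-basis of $M$. Therefore $M$ is free over $Q$ on the $u^i$.

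Pasting pushouts gives
$$C=C_0\otimes_{\mathbb S[Q]}\mathbb S[M],\qquad W=W_0\boxtimes_QM,$$
where the second pushout is formed in ungraded monoids. By base change, $C$ is free over $C_0$ on the $[u]^i$, and $W$ is free over $W_0$ on the $w^j$. Thus $A[W]$ is free over $A[W_0]$ on the $w^j$.

*Step 2: the top map.* Consider the map of graded monoids
$$\sigma\colon M_0\boxtimes_{P_0}M_0\to M_0\times W_0$$
given by $(\mathrm{id},1)$ on the first factor and by $\theta_0$ on the second. Informally, $\sigma(x,y)=(xy,q(y))$.

All the monoids involved are grouplike, so after forgetting gradings we may treat them as connective spectra. The map $\sigma$ is a map under the first copy of $M_0$. The cofibre of this copy is $W_0$ on both sides, and $\sigma$ induces the identity on it. So $\sigma$ is an equivalence.

Applying $A\otimes_{\mathbb S[M_0]}\mathbb S[-]$ to $\sigma$ gives an equivalence
$$A\otimes_RC_0\xrightarrow{\ \simeq\ }A[W_0],$$
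which is the $A$-linear extension of $\varphi_0$. Hence $A[W_0]$ is free over $C_0$ on the $\bar u^i$. By Step 1, $A[W]$ is then free over $C_0$ on the $\bar u^iw^j$.

*Step 3: comparing bases.* We have $w^n=q(v)=1$. Since $\theta(u)=(u,w)$, we also have $\varphi[u]=\pm\bar uw$. Consider the $C$-linear map
$$\bigoplus_jC\,e_j\to A[W],\qquad e_j\mapsto w^j.$$
It sends the $C_0$-basis $[u]^ie_j$ to the elements $\pm\bar u^iw^{i+j}$. Up to signs, these are a permutation of the basis in Step 2. So the map is an equivalence, which proves (4).

If $n$ is invertible, then $w^n-1$ is separable, and (4) says that $\varphi$ is étale. Étale maps of $E_\infty$ rings have zero cotangent complex [HA, Corollary 7.5.4.5]. Lemma 1 finishes the proof. ∎

The last citation is easy to check in this case. Put $B=A[W]$. By (4), the multiplication $B\otimes_CB\to B$ is the localization at the idempotent $\frac1n\sum_jw^j\otimes w^{-j}$. Hence $\Sigma L_{B/C}\simeq L_{B/B\otimes_CB}\simeq0$.

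## 5. Topological K-theory

Let $A$ be a ring with $\pi_*A=\Lambda[x]$, where $\Lambda\neq0$ lies in degree $0$ and $|x|=d>0$. Put $E=A[1/x]$ and $M=i_*\mathrm{GL}_1^{\mathcal J}(E)$. Then $M$ consists of the components of $\Omega^{\mathcal J}A$ given by the classes
$$c\,x^k,\qquad c\in\Lambda^\times,\quad k\geq0.\tag{5}$$

Since $A$ is the connective cover of $E$, the map $\Omega^{\mathcal J}A\to\Omega^{\mathcal J}E$ is an equivalence in degrees $\geq0$. So $M$ is the part of $\mathrm{GL}_1^{\mathcal J}(E)$ in degrees $\geq0$. The monoid $\mathrm{GL}_1^{\mathcal J}(E)$ is grouplike. It follows that $M_0$ is grouplike and that each $x^k\colon M_0\to M_{kd}$ is an equivalence. Thus *$M$ is principal on $x$.*

**Proof of Theorem A.** Let $f\colon R\to A$ be $\ell_p\to ku_p$ or $\ell\to ku_{(p)}$, and let $P$ and $M$ be the direct image log structures. As just shown, they are principal on $v_1$ and $u$.

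Since $f(c\,v_1^k)=c\,u^{(p-1)k}$, the description (5) shows that $\Omega^{\mathcal J}f$ carries $P$ into $M$. This is the required map of log ring spectra.

On homotopy groups we see that $A$ is free over $R$ on $1,u,\dots,u^{p-2}$. Finally, $p-1$ is invertible in $\pi_0R$. So Theorem 2 applies with $n=p-1$. ∎

For completeness we also prove Sagave's localization theorem. By definition,
$$A[M^{-1}]=A\otimes_{\mathbb S[M]}\mathbb S[M^{\rm gp}],$$
where $M\mapsto M^{\rm gp}$ is left adjoint to the inclusion of the grouplike graded monoids [Sag16, Theorem 5.5].

**Theorem B** (Sagave [Sag14, Theorem 1.4]). *Let $A$ be $ku$, $ku_{(p)}$, $ku_p$, $\ell$ or $\ell_p$. Let $E=A[1/x]$ be its periodic version, and let $M=i_*\mathrm{GL}_1^{\mathcal J}(E)$. Then the canonical map $A[M^{-1}]\to E$ is an equivalence.*

*Proof.* Let $B$ be an $A$-algebra. The space of $A$-algebra maps $A[M^{-1}]\to B$ is the space of extensions of $M\to\Omega^{\mathcal J}B$ over $M^{\rm gp}$. It is contractible if $M$ lands in $\mathrm{GL}_1^{\mathcal J}(B)$, and empty otherwise. By (5), the first case occurs exactly when $x$ is invertible in $\pi_*B$. This is the universal property of $A[1/x]$. ∎

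## References

[ABM22] C. Ausoni, H. Ö. Bayındır, T. Moulinos, *Adjunction of roots, algebraic K-theory and chromatic redshift*, arXiv:2211.16929.

[Bas99] M. Basterra, *André–Quillen cohomology of commutative S-algebras*, J. Pure Appl. Algebra 144 (1999), 111–143.

[HA] J. Lurie, *Higher Algebra*, 2017.

[Lun21] T. Lundemo, *On the relationship between logarithmic TAQ and logarithmic THH*, Doc. Math. 26 (2021); arXiv:2004.03524.

[Lun23] T. Lundemo, *On deformation theory in higher logarithmic geometry*, arXiv:2311.05493.

[Ols03] M. Olsson, *Logarithmic geometry and algebraic stacks*, Ann. Sci. École Norm. Sup. 36 (2003), 747–791.

[Rog09] J. Rognes, *Topological logarithmic structures*, Geom. Topol. Monogr. 16 (2009), 401–544.

[RSS18] J. Rognes, S. Sagave, C. Schlichtkrull, *Logarithmic topological Hochschild homology of topological K-theory spectra*, J. Eur. Math. Soc. 20 (2018); arXiv:1410.2170.

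[RSS25] J. Rognes, S. Sagave, C. Schlichtkrull, *Localization sequences for logarithmic topological cyclic homology*, arXiv:2506.08492.

[Sag14] S. Sagave, *Logarithmic structures on topological K-theory spectra*, Geom. Topol. 18 (2014), 447–490; arXiv:1204.0699.

[Sag16] S. Sagave, *Spectra of units for periodic ring spectra and group completion of graded $E_\infty$ spaces*, Algebr. Geom. Topol. 16 (2016); arXiv:1111.6731.

[SS12] S. Sagave, C. Schlichtkrull, *Diagram spaces and symmetric spectra*, Adv. Math. 231 (2012), 2116–2193.
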